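# Subgame-Perfect Correlated Equilibria in Multiplayer Absorbing Games

Claude

*Autonomous unpublished manuscript*

## Abstract

In an absorbing game, players choose actions simultaneously and repeatedly, and some combinations of actions may end the interaction for good. With long-run average payoffs, such games are known to have approximate correlated equilibria, for any number of players. Those equilibria rest on min-max punishments, which the punishers may have no reason to carry out.

We prove that such threats are never needed: every absorbing game has a *subgame-perfect* correlated $\varepsilon$-equilibrium, for every $\varepsilon>0$. The guarantee holds after every history, both in the limit and for all long enough horizons. It extends to all finite stochastic games in which a state that has been left is never visited again. The proof adapts the *negotiation function*, a tool from turn-based graph games, to simultaneous moves. We show that, when it is iterated from a suitable starting point, it reaches a finite fixed point.

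## 1 Introduction

A few companies share an ageing pipeline. Each morning, they decide how hard to use it and whether to pay for repairs. On most days, nothing irreversible happens. But one day the pipeline may burst, or one company may replace it at its own expense, and everyone's income is then fixed for ever.

### 1.1 Absorbing games and mediators

Such situations are modelled by *absorbing games*, the stochastic games with a single non-absorbing state. Their equilibria are hard to build, because a player who is supposed to randomize can cheat without being seen. A classical remedy is a *mediator*, who tosses the coins, privately recommends an action to each player, and publishes the recommendations afterwards. Every deviation is then detected.

### 1.2 Non-credible threats

It remains to react to a deviation. The known constructions instruct the other players to minimize the deviator's payoff for ever, whatever it costs them. A company will hardly burst the pipeline merely because an agreement says so. One would like obedience to be an equilibrium after *every* history, and this leads to the following question.

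**Problem.** Does every absorbing game have a subgame-perfect correlated $\varepsilon$-equilibrium, for every $\varepsilon>0$?

To our knowledge, this question was open. We answer it positively.

### 1.3 Related works

**Equilibria in absorbing games.** Zero-sum absorbing games were solved by Blackwell and Ferguson [2] and Kohlberg [12]. Vrieze and Thuijsman [23] obtained $\varepsilon$-equilibria for two players, and Solan [17] for three. For any number of players, Solan and Vohra [22] obtained correlated $\varepsilon$-equilibria.

**General stochastic games.** Solan and Vieille [20] proved that every finite stochastic game has a uniform extensive-form correlated equilibrium payoff. Mashiah-Yaakovi [14] and Flesch and Solan [9] treat Borel payoffs. Neyman [16] recently replaced the mediator by observable mixed actions. All these constructions rely on min-max punishments.

**Subgame perfection.** Subgame-perfect $\varepsilon$-equilibria are known in several classes of turn-based games [7, 13], and they may fail to exist with Borel payoffs [6]. With simultaneous moves, the closest results concern games in which each player only decides when to stop. Solan and Vieille [19] treat quitting games under conditions on the payoffs, and Heller [10] obtains sequential correlated approximate equilibria in stopping games. Neither covers general absorbing games, in which players have many ways of continuing and are paid while they do.

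**Negotiation.** Our main tool comes from Brice's thesis [3] and from Brice, Raskin and van den Bogaard [4], who build on Flesch and Predtetchinski [8]. A *requirement* lists the payoffs that the players demand. The *negotiation function* raises each demand to the worst payoff that can be imposed on that player while the demands are respected. Its fixed points describe the subgame-perfect equilibria. Those works concern turn-based games, and there the demands may become infinite. Related iterations appear in [7], and Abreu [1] punishes each player by a worst equilibrium.

**Other borrowed ideas.** We also use threats of small probability [13, 21], slow absorption by perturbing a non-absorbing profile [22, 23], and the counter of [2, 15]. Our robust actions are those of Everett's analysis of recursive games [5]. Step 3 in the proof of Theorem 3 is related to the boundary-following argument of Solan and Solan [18].

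### 1.4 Structure and contributions

Section 2 states the main result, Theorem 1. Section 3 defines negotiation for simultaneous moves.

Two obstacles must then be overcome. First, a player may deviate infinitely often, in order to prevent absorption. Section 4 finds *floors*, that is, levels to which such a player can credibly be held. Second, the negotiation may produce demands that cannot be met together. Section 5, the core of the paper, shows that this does not happen above those floors.

Section 6 turns the resulting fixed point into an equilibrium, and Section 7 extends the result to games with several states.

## 2 Background

### 2.1 Writing conventions

We write $\Delta(X)$ for the set of probability distributions on a finite set $X$. A tuple of mixed actions is identified with its product distribution, and the index $-i$ refers to all players but $i$. Vectors are compared coordinatewise, and $x<y$ means that *every* coordinate is strictly smaller. The operations $\wedge$, $\vee$, $(\cdot)^+$ and the subtraction of a scalar are also coordinatewise. Distances between vectors are taken in the sup norm.

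### 2.2 Absorbing games

**Definition 1 (Absorbing game).** An *absorbing game* consists of a finite set $\Pi$ of players, finite action sets $A_i$ with product $A$, and three functions $p:A\to[0,1]$ and $r,e:A\to[0,1]^\Pi$. At each step, the players simultaneously choose a profile $a\in A$ and receive $r(a)$. Then, with probability $p(a)$, the game is *absorbed*, and they receive $e(a)$ at every later step.

For $w\in\mathbb R^\Pi$ and $v\in\mathbb R$, we define
$$u^w(a)=p(a)e(a)+(1-p(a))w,\qquad D_i^v(a)=p(a)\,(e_i(a)-v).$$
Thus $u_i^w=w_i+D_i^{w_i}$ is the payoff of player $i$ when survival is worth $w$.

A *move* is a distribution $\mu\in\Delta(A)$. The functions $p$, $r$, $u^w$ and $D_i^v$ extend linearly to moves. When $p(\mu)>0$, we write $e(\mu)$ for the expected absorbing payoff *given absorption*, so that $D_i^v(\mu)=p(\mu)(e_i(\mu)-v)$.

### 2.3 Mediators and equilibria

**Definition 2 (Mediator).** Before each step, a *mediator* draws a profile of recommendations and a bit, from a distribution that depends on the history. Each player sees only their own recommendation. After the step, the recommendations, the bit and the profile actually played become public. A *history* is a finite sequence of such triples, without absorption. A *strategy* maps a history and a current recommendation to a mixed action.

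Nothing stays hidden from one step to the next, so every history $h$ starts a genuine subgame. We write $\mathbb E_h$ for the expectation in that subgame when everyone obeys, and $\mathbb E_h^{\sigma_i}$ when player $i$ uses $\sigma_i$ instead. Let $g_t$ be the payoff vector at the $t$-th step after $h$, and let $\bar g_N$ be the average of $g_1,\dots,g_N$.

**Definition 3 (Subgame-perfect correlated equilibrium).** A mediator is an *$\varepsilon$-SPCE* if, for every history $h$, there are $y(h)\in[0,1]^\Pi$ and $N_h\in\mathbb N$ such that for every player $i$, every strategy $\sigma_i$ and every $N\ge N_h$:

- both $\mathbb E_h[\liminf_n\bar g_{n,i}]$ and $\mathbb E_h[\bar g_{N,i}]$ are at least $y_i(h)-\varepsilon$;
- both $\mathbb E_h^{\sigma_i}[\limsup_n\bar g_{n,i}]$ and $\mathbb E_h^{\sigma_i}[\bar g_{N,i}]$ are at most $y_i(h)+\varepsilon$.

Obedience is then a $2\varepsilon$-equilibrium in every subgame, for the lower mean payoff, the upper mean payoff, and every long enough horizon.

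**Theorem 1.** *Every absorbing game has an $\varepsilon$-SPCE, for every $\varepsilon>0$.*

**Remark.** The mediator can be made independent of the play, as in [20]. At each step, it draws independently one recommendation profile and one bit for each possible sequence of past actions. The players read the entry that matches the actual play.

As with mixed actions in any subgame-perfect $\varepsilon$-equilibrium, gains are measured before the current lottery is drawn. The next example, a variant of one in [21], shows that this cannot be avoided.

**Example 1.** Two players may *stay* or *quit*. If both stay, they receive $(0,1)$ and the game goes on. Otherwise it is absorbed. The absorbing payoff is $(\frac13,\frac13)$ if player 1 quits alone, $(\frac23,\frac23)$ if player 2 quits alone, and $(\frac13,\frac23)$ if both quit. One obtains an approximate equilibrium by always telling player 2 to quit, and telling player 1 to quit with a small probability.

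Suppose now that obedience were optimal up to $\varepsilon<\frac19$ after every history *and every recommendation*. By quitting, the players secure $\frac13$ and $\frac23$ respectively. By Lévy's zero-one law, absorption is then almost sure in every subgame. Moreover, player 1 quits alone with probability at most $3\varepsilon$.

When player 1 is told to quit, player 2 must be told the same with conditional probability at most $3\varepsilon$, since otherwise player 1 would stay. Hence player 1 quits with total probability at most $6\varepsilon$, and gets at least $\frac23-2\varepsilon$ in every subgame. That exceeds $\frac13+\varepsilon$, so player 1 is never told to quit. But then player 2 gets $1$ by staying for ever, a contradiction. In particular, this game has no $0$-SPCE.

## 3 Negotiation

### 3.1 Requirements and plans

A *requirement* is a vector $\lambda\in\mathbb R^\Pi$. We think of $\lambda_i$ as the payoff that player $i$ expects after disobeying, if the game survives.

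**Definition 4 (Obedient move).** A move $\mu$ is *$(y,\lambda,\delta)$-obedient* if, for every player $i$ and all $a_i,b_i\in A_i$,
$$\sum_{a_{-i}}\mu(a)\left[u_i^y(a)-u_i^\lambda(b_i,a_{-i})+\delta\right]\ge0 .$$
It is *$\lambda$-safe* if it is $(\lambda,\lambda,0)$-obedient, that is, if it is a correlated equilibrium of the one-shot game $u^\lambda$.

Obedience is preserved when $y$ increases or $\lambda$ decreases. Moving $y$ or $\lambda$ by at most $\eta$ costs at most $\eta$ in the tolerance $\delta$.

**Definition 5 (Consistent plan).** A *plan* is a sequence of moves $(\mu_k)_{k\ge0}$ with $\sum_kp(\mu_k)=\infty$. Let $y^{(k)}$ be the expected absorbing payoff when it is followed from step $k$, so that $y^{(k)}=u^{y^{(k+1)}}(\mu_k)$. The *payoff* of the plan is $y^{(0)}$. The plan is *$(\lambda,\delta)$-consistent* if, for every $k$, we have $y^{(k)}\ge\lambda-\delta$ and the move $\mu_k$ is $(y^{(k+1)},\lambda,\delta)$-obedient.

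**Definition 6 (Negotiation function).** Let $Y(\lambda)$ be the set of vectors $y$ such that, for every $\delta>0$, some $(\lambda,\delta)$-consistent plan has a payoff within $\delta$ of $y$. We define
$$\mathsf{nego}(\lambda)_i=\inf\{y_i\mid y\in Y(\lambda)\},$$
with $\inf\emptyset=+\infty$.

Unlike the function of [3], this one ignores infinitely repeated deviations. Those are handled in Section 4.

**Lemma 1.**

1. *The set $Y(\lambda)$ is a compact subset of $[0,1]^\Pi$, and its elements are at least $\lambda$. If $\lambda\le\lambda'$, then $Y(\lambda')\subseteq Y(\lambda)$.*
2. *If $\lambda^n\to\lambda$ and every $Y(\lambda^n)$ is nonempty, then so is $Y(\lambda)$.*
3. *If $y\in Y(\lambda)$, if $\mu$ is $(y,\lambda,0)$-obedient, and if $u^y(\mu)\ge\lambda$, then $u^y(\mu)\in Y(\lambda)$.*
4. *Let $y\ge\lambda$. If for every $\delta>0$ some $(\lambda,\lambda,\delta)$-obedient move $\mu$ has $p(\mu)>0$ and $e(\mu)=y$, then $y\in Y(\lambda)$.*

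*Proof.* The first point follows from the definitions. For the second, a $(\lambda^n,\delta)$-consistent plan is $(\lambda,\delta+\|\lambda^n-\lambda\|)$-consistent. Hence any accumulation point of vectors $y^n\in Y(\lambda^n)$ lies in $Y(\lambda)$. For the third, play $\mu$ once before a plan that approximates $y$. For the fourth, repeat $\mu$ for ever. ∎

### 3.2 Bases and slow exits

**Definition 7 (Base).** A *base* is a tuple $x$ of mixed actions with $p(x)=0$. A mixed action $\pi$ of player $i$ is *neutral at $x$* if $p(\pi,x_{-i})=0$. The *exit value* of player $i$ is
$$\beta_i(x)=\max\{e_i(b_i,x_{-i})\mid b_i\in A_i,\ p(b_i,x_{-i})>0\},$$
with $\max\emptyset=-\infty$.

Note that $\beta_i(x)\le v$ holds if and only if $D_i^v(b_i,x_{-i})\le0$ for all $b_i$.

A base lets the mediator hide a rare absorbing profile among harmless recommendations.

**Lemma 2 (Slow exits).** *Let $x$ be a base with $\beta(x)\le z$, and let $\nu$ be a tuple of mixed actions with $p(\nu)>0$. Assume that, for each player $i$, either $\nu_i$ is neutral at $x$, or $\nu_i$ is a pure action that maximizes $D_i^{z_i}(\cdot,\nu_{-i})$.*

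1. *If $e(\nu)\ge z$, then $e(\nu)\in Y(z)$.*
2. *Let $\lambda\le z$, let $y\in Y(\lambda)$ with $y\ge z$, and let $\tau\in[0,1]$. If $w=(1-\tau)y+\tau e(\nu)$ is at least $z$, then $w\in Y(\lambda)$.*

*Proof.* **The move.** Let $J$ be the set of players $i$ such that $\nu_i$ is neutral at $x$. For $\eta>0$, let $\mu^\eta$ be the move proportional to
$$x+\eta\sum_{i\in J}(\nu_i,x_{-i})+\eta^2\nu .$$
Only the last term absorbs. Hence $e(\mu^\eta)=e(\nu)$, and $p(\mu^\eta)$ is positive and tends to $0$ with $\eta$.

Consider a recommendation $a_i$ of positive probability. Suppose first that it lies in the support of $x_i$, or that $i\in J$. Then $a_i$ is neutral at $x$, and the conditional law of the other recommendations tends to $x_{-i}$. Against $x_{-i}$, we have $u_i^z(a_i,x_{-i})=z_i\ge u_i^z(b_i,x_{-i})$ for all $b_i$.

Otherwise, we have $i\notin J$ and $a_i=\nu_i$. The conditional law is then exactly $\nu_{-i}$, against which $a_i$ is a best reply in $u^z$.

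Thus, for every $\delta>0$, the move $\mu^\eta$ is $(z,z,\delta)$-obedient once $\eta$ is small enough.

**The plans.** The first point follows from Lemma 1(4), and it implies the second when $\tau=1$. For $\tau<1$, let $q=p(\mu^\eta)$, and let $T$ be the largest integer with $(1-q)^T\ge1-\tau$. Play $\mu^\eta$ during $T$ steps, and then follow a $(\lambda,\delta)$-consistent plan whose payoff is within $\delta$ of $y$.

The continuation payoffs during these steps are within $\delta$ of the segment $[y,w]$, so they are at least $z-\delta$. The plan is therefore $(\lambda,2\delta)$-consistent, and its payoff is within $\delta+q$ of $w$. ∎

When no safe move absorbs, there is a base from which every exit is strictly unattractive. The proof uses Hoffman's error bound [11], in the following form. If $P=\{\mu\in\Delta(A)\mid B\mu\ge0\}$ is nonempty, for some matrix $B$, then there is a constant $H$ such that every move with $B\mu\ge-\eta$ is within $\ell_1$-distance $H\eta$ of $P$, for every $\eta\ge0$.

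**Lemma 3.** *If every $c$-safe move $\mu$ has $p(\mu)=0$, then there is a base $x$ with $\beta(x)<c$.*

*Proof.* The $c$-safe moves form a nonempty polytope of the form above. Let $H$ be its constant, let $\theta>0$ satisfy $H\theta<1$, and let $x$ be a Nash equilibrium of the one-shot game $u^{c-\theta}$. Since $u_i^{c-\theta}=u_i^c-\theta+\theta p$, we have, for all $i$, $a_i$ and $b_i$,
$$x_i(a_i)\left[u_i^c(a_i,x_{-i})-u_i^c(b_i,x_{-i})\right]\ge-\theta\,x_i(a_i)\,p(a_i,x_{-i})\ge-\theta\,p(x).$$
So $x$ is within distance $H\theta p(x)$ of a $c$-safe move, which does not absorb. Hence $p(x)\le H\theta p(x)$, and $p(x)=0$. The equilibrium condition now reads $\beta(x)\le c-\theta$. ∎

## 4 Floors

In Example 1, player 2 would like to disobey at every step. What deters this is that each attempt exposes player 2 to an unlikely action of player 1. A player who can guard against all such accidents must be deterred in another way.

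### 4.1 Robust actions

**Definition 8 (Robust action).** A mixed action $\pi$ of player $i$ is *robust at level $v$* if $D_i^v(\pi,a_{-i})\ge0$ for every $a_{-i}\in A_{-i}$. We write $R_i(v)$ for the set of those actions. We also define
$$\rho_i=\max\{v\in[0,1]\mid R_i(v)\neq\emptyset\},\qquad \Sigma(f)=\prod_iR_i(f_i).$$

The sets $R_i(v)$ are convex and compact, they shrink as $v$ grows, and they have a closed graph. Moreover $R_i(0)=\Delta(A_i)$, so $\rho_i$ is well defined. We will often use the following observation.

> $(\ast)$ If $x$ is a base with $\beta_i(x)<v$, then every $\pi\in R_i(v)$ is neutral at $x$.

Indeed, we would otherwise have $v\le e_i(\pi,x_{-i})\le\beta_i(x)$.

**Definition 9 (Containment).** A base $x$ *contains* player $i$ at level $v$ if $r_i(x)\le v$, and if $r_i(\pi,x_{-i})\le v$ for every $v'>v$ and every $\pi\in R_i(v')$.

A requirement $\lambda$ is *defensible* if each player $i$ either has $\lambda_i\ge\rho_i$, or is contained at level $\lambda_i$ by a base $x$ with $\beta(x)\le\lambda$.

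Every requirement above a defensible one is defensible. This is why floors can be chosen before the negotiation starts.

**Definition 10 (Blocked requirement).** A requirement $f$ with $0\le f\le\rho$ is *blocked* if every $x\in\Sigma(f)$ is a base with $\beta(x)<f$.

**Example 2.** In Example 1, we have $\rho=(\frac23,\frac23)$. The set $\Sigma(\rho)$ contains only the profile (stay, quit), which absorbs. Hence $\rho$ is defensible and not blocked.

### 4.2 Choosing the floors

**Theorem 2.** *At least one of the following holds.*

- **(A)** *Some requirement $f$, with $0\le f\le\rho$, is defensible and not blocked.*
- **(B)** *Some base $x$ satisfies $\beta(x)\le r(x)$ and contains every player $i$ at level $r_i(x)$.*

*Proof.* Let $F$ be the set of requirements $f$, with $0\le f\le\rho$, that have the following property. Each player $i$ either has $f_i=\rho_i$, or is contained at level $f_i$ by a base $x^i\in\Sigma(f)$ with $\beta(x^i)\le f$. The set $F$ contains $\rho$, and its elements are defensible.

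**The set $F$ is compact.** Let $f^n\to f$ with $f^n\in F$. After extracting a subsequence, each player $i$ is always in the same case, and the corresponding bases converge. The following conditions pass to the limit:
$$p(x^i)=0,\qquad x^i\in\Sigma(f),\qquad D_j^{f_j}(b_j,x^i_{-j})\le0,\qquad r_i(x^i)\le f_i .$$
So does the last condition of containment, since any $v'>f_i$ exceeds $f_i^n$ for large $n$.

**A minimal element.** Choose $f\in F$ that minimizes $\sum_if_i$. If $f$ is not blocked, then (A) holds. Assume therefore that it is blocked.

Let $x$ be a Nash equilibrium of the game with payoffs $r$ in which each player $i$ is restricted to the convex compact set $R_i(f_i)$. Then $x$ is a base with $\beta(x)<f$. If $r(x)\ge f$, then (B) holds: for $v'>r_i(x)$, every $\pi\in R_i(v')$ lies in $R_i(f_i)$, and so $r_i(\pi,x_{-i})\le r_i(x)$.

**The remaining case is impossible.** Suppose that $r_i(x)<f_i$ for some player $i$. Let $f'$ be obtained from $f$ by decreasing $f_i$ slightly. We show that $f'\in F$, which contradicts minimality.

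We have $\Sigma(f)\subseteq\Sigma(f')$. Since $f$ is blocked, the base $x$ and the bases $x^j$ all have exit values strictly below $f$. These are at most $f'$ if the decrease is small. So the conditions for the players $j\ne i$ still hold.

It remains to see that $x$ contains player $i$ at level $f_i'$. For a small decrease, we have $r_i(x)\le f'_i$. If the other condition failed for arbitrarily small decreases, then by compactness some $\pi\in R_i(f_i)$ would satisfy $r_i(\pi,x_{-i})\ge f_i>r_i(x)$. This contradicts the choice of $x$. ∎

## 5 The negotiation reaches a finite fixed point

Raising a requirement can destroy every plan that justified it. We show that new plans always exist, because otherwise the requirement could not have been reached in the first place.

**Theorem 3.** *If $0\le f\le\rho$ and $f$ is not blocked, then there is a requirement $\lambda\ge f$ with $\mathsf{nego}(\lambda)=\lambda$.*

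*Proof.* Define $\lambda^0=f$ and $\lambda^{\xi+1}=\mathsf{nego}(\lambda^\xi)$, and take suprema at limit ordinals. We prove by transfinite induction that $Y(\lambda^\xi)\neq\emptyset$. The sequence is then nondecreasing and bounded by Lemma 1(1), so it becomes constant, which proves the theorem.

The limit case is Lemma 1(2). Let $\xi$ be $0$ or a successor, let $c=\lambda^\xi$, and assume that $Y(c)=\emptyset$. We will show that $f$ is blocked.

If $\xi=\zeta+1$, we write $\lambda=\lambda^\zeta$. Every element of $Y(\lambda)$ is then at least $c$. For each player $i$, we fix $y^i\in Y(\lambda)$ with $y^i_i=c_i$. These objects will only be used when some coordinate of $c$ exceeds that of $f$, which never happens for $\xi=0$.

**Sublemma (No lowering).** *Let $f\le z\le c$. Assume that for each player $i$ with $z_i<c_i$, there is $w\in Y(z\wedge\lambda)$ with $w_i\le z_i$. Then $z=c$.*

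*Proof.* This is trivial if $\xi=0$. Otherwise, we show by induction on $\alpha\le\xi$ that $\lambda^\alpha\le z$. The initial and limit cases are clear. If $\alpha<\xi$ and $\lambda^\alpha\le z$, then $\lambda^\alpha\le z\wedge\lambda$, and so $Y(z\wedge\lambda)\subseteq Y(\lambda^\alpha)$. Hence $\lambda_i^{\alpha+1}\le z_i$ whenever $z_i<c_i$. For the other players, we have $\lambda^{\alpha+1}_i\le c_i=z_i$. ∎

**Step 1: there is a base $x$ with $\beta(x)<c$.**

By Lemma 3, it suffices to show that no $c$-safe move absorbs. Suppose that $\mu$ is $c$-safe with $p(\mu)>0$, and let $z=c\wedge u^c(\mu)$. For $\pi\in R_i(f_i)$, safety and robustness give
$$u_i^c(\mu)\ge u_i^c(\pi,\mu_{-i})\ge u_i^f(\pi,\mu_{-i})\ge f_i,$$
so that $z\ge f$.

Let $i$ be a player with $z_i<c_i$. Since $y^i\ge c$, the move $\mu$ is $(y^i,z\wedge\lambda,0)$-obedient, and $u^{y^i}(\mu)\ge z$. By Lemma 1(3), the vector $u^{y^i}(\mu)$ lies in $Y(z\wedge\lambda)$. Its $i$-th coordinate is $z_i$.

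The sublemma gives $z=c$, that is, $e(\mu)\ge c$. Then $e(\mu)\in Y(c)$ by Lemma 1(4), a contradiction.

**Step 2: neutral changes create no exit.**

Let $Q=\{i\mid c_i=f_i\}$. We prove the following claim.

> Let $x$ be a base with $\beta(x)<c$. Let $x'$ be a tuple of mixed actions that are all neutral at $x$, with $x'_i\in R_i(f_i)$ for every $i\in Q$. Then $x'$ is a base, and $\beta(x')<c$.

Suppose not. If $p(x')>0$, let $\nu=x'$. Otherwise, some player $k$ has $\beta_k(x')\ge c_k$. The maximum of $D_k^{c_k}(\cdot,x'_{-k})$ is then attained by a pure action $b_k$ that absorbs against $x'_{-k}$. We let $\nu=(b_k,x'_{-k})$, and we note that $e_k(\nu)\ge c_k$.

In both cases, we have $e_i(\nu)\ge c_i$ for every $i\in Q$, by robustness or by the choice of $b_k$. Hence, for $\tau\in(0,1]$ small enough, the vector
$$z=c-\tau\,(c-e(\nu))^+$$
is at least $f\vee\beta(x)$. In the second case, it also satisfies $z_k=c_k$. So Lemma 2 applies to $x$, $z$ and $\nu$.

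Let $i$ be a player with $z_i<c_i$. The vector $(1-\tau)y^i+\tau e(\nu)$ is at least $z$, and its $i$-th coordinate is $z_i$. By Lemma 2(2), it lies in $Y(z\wedge\lambda)$.

The sublemma gives $z=c$, that is, $e(\nu)\ge c$. Then $e(\nu)\in Y(c)$ by Lemma 2(1), a contradiction.

**Step 3: players who can exit would hold each other down.**

We prove the following claim.

> Let $x$ be a base with $\beta(x)<c$, in which each player $i$ has $x_i\in R_i(f_i)$ or $\beta_i(x)\ge f_i$. Then $\beta(x)<f$.

Suppose that $K=\{k\mid\beta_k(x)\ge f_k\}$ is nonempty. Then $c\neq f$, so we can fix some $y\in Y(\lambda)$. Let $\ell=f\vee\beta(x)$, so that $\ell\le c\le y$.

For $k\in K$, let $\nu^k=(b_k,x_{-k})$, where $b_k$ attains the exit value of player $k$. Then $e_k(\nu^k)=\ell_k<c_k$. For every $j\notin K$, robustness gives $e_j(\nu^k)\ge f_j=\ell_j$.

Move from $y$ towards $e(\nu^k)$, and let $w^k$ be the last point of that segment that is at least $\ell$. Then some player $s(k)\in K$ satisfies
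$$w^k_{s(k)}=\ell_{s(k)}.$$
Indeed, if $w^k=e(\nu^k)$, we take $s(k)=k$. Otherwise, the segment is stopped by a coordinate $j$ with $e_j(\nu^k)<\ell_j$, and such a player $j$ belongs to $K$.

Let $K_0$ be a cycle of the map $s:K\to K$, and define
$$z=c\wedge\bigwedge_{k\in K_0}w^k .$$
Then $\ell\le z\le c$. Each $k\in K_0$ is the image under $s$ of an element of $K_0$, and therefore $z_k=\ell_k=\beta_k(x)$. Consequently, the action $b_k$ maximizes $D_k^{z_k}(\cdot,x_{-k})$, and Lemma 2(2) gives $w^k\in Y(z\wedge\lambda)$.

Every coordinate with $z_i<c_i$ equals $w_i^k$ for some $k\in K_0$. The sublemma thus gives $z=c$. This contradicts the inequality $z_k=\ell_k<c_k$ for $k\in K_0$.

**Conclusion.**

Start from the base of Step 1. Replace the action of each $i\in Q$ by an element of $R_i(f_i)$. These actions are neutral by $(\ast)$. By Step 2, we obtain a base $x$ that still has $\beta(x)<c$.

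Then, as long as some player $i$ has $x_i\notin R_i(f_i)$ and $\beta_i(x)<f_i$, replace $x_i$ by an element of $R_i(f_i)$. By $(\ast)$ and Step 2, we keep a base with $\beta(x)<c$. Each player changes at most once, so the process stops, and the final base satisfies the hypothesis of Step 3. Hence $\beta(x)<f$.

Finally, let $x'\in\Sigma(f)$. By $(\ast)$, all its components are neutral at $x$. By Step 2, it is a base with $\beta(x')<c$. By Step 3, we have $\beta(x')<f$. So $f$ is blocked, a contradiction. ∎

## 6 From fixed points to equilibria

We now prove Theorem 1. We may assume that $\varepsilon\le1$. Let $\delta=\varepsilon/13$ and $\delta_m=2^{-m}\delta$.

### 6.1 Ingredients

**In case (A) of Theorem 2,** let $\lambda\ge f$ be the fixed point given by Theorem 3. It is defensible. We call player $i$ *exposed* if $\lambda_i\ge\rho_i$, and *sheltered* otherwise. For a sheltered player, we fix a base $x^i$ with $\beta(x^i)\le\lambda$ that contains $i$ at level $\lambda_i$.

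Since $\mathsf{nego}(\lambda)=\lambda$, we can fix, for each $i$ and each $m\ge1$, a $(\lambda,\delta_m)$-consistent plan $\psi^{i,m}$ that gives player $i$ at most $\lambda_i+\delta_m$. Let $L_m\ge1$ be such that each plan $\psi^{i,m}$ survives $L_m$ steps with probability at most $\delta_m$. Let $T_m=\lceil L_m/\delta\rceil$.

**In case (B),** let $\lambda=r(x)$. Every player is called sheltered, with $x^i=x$. We set $T_m=\infty$, and no plan is needed.

In both cases, let $v_i=\lambda_i+\delta$.

**Lemma 4.**

1. *If $i$ is sheltered, there are $\nu^i\in\Delta(A_{-i})$ and $\Lambda_i>0$ such that, for all $b\in A_i$,*
$$D_i^{v_i}(b,\nu^i)\le\Lambda_i\left(v_i-r_i(b,x^i_{-i})\right).$$
2. *If $i$ is exposed and $v_i\le1$, there are $\nu^i\in\Delta(A_{-i})$ and $\kappa_i>0$ such that $D_i^{v_i}(b,\nu^i)\le-\kappa_i$ for all $b\in A_i$.*

*Proof.* Consider the zero-sum game in which the maximizer picks $b\in A_i$ and the minimizer picks $a_{-i}$, with payoff $D_i^{v_i}(b,a_{-i})$. In the second case, the set $R_i(v_i)$ is empty, so that game has a negative value. The minimax theorem gives $\nu^i$.

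In the first case, give the minimizer one more column, with payoff $r_i(b,x^i_{-i})-v_i$. A mixed action outside $R_i(v_i)$ has a negative payoff against some old column. One inside $R_i(v_i)$ has a negative payoff against the new column, by containment. The value is again negative, so there are $\nu^i$ and $\alpha\in[0,1]$ such that, for all $b$,
$$\alpha D_i^{v_i}(b,\nu^i)+(1-\alpha)\left(r_i(b,x^i_{-i})-v_i\right)<0 .$$
The inequalities are strict, so we may assume that $0<\alpha<1$. We take $\Lambda_i=(1-\alpha)/\alpha$. ∎

For exposed players, we set $\Lambda_i=0$, and we choose $\nu^i$ arbitrarily if $v_i>1$. Let
$$M=\max\{16,\ 1/\delta,\ \max_i\Lambda_i\}/\delta,\qquad q(k)=(M+k)^{-2}.$$
For $k\ge0$ and $d\in[-1,2]$, we have
$$\frac1{M+\max\{0,k+d\}}\le\frac1{M+k+d}\le\frac1{M+k}-d\,q(k)+\frac\delta2\,q(k). \tag{1}$$
Indeed, the middle term equals $\frac1{M+k}-dq(k)+\frac{d^2q(k)}{M+k+d}$, and $\frac{d^2}{M+k+d}\le\frac8M$.

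### 6.2 The mediator

A *tremble against $j$* replaces the intended move $\mu$ by $\mu_j\otimes\nu^j$, where $\mu_j$ is the marginal of player $j$. The mediator's bit records whether a tremble took place. Note that the recommendation of player $j$ is independent of that bit.

The mediator keeps a counter $k_j$ for each player, initially $0$. It proceeds in *rounds* $m=1,2,\dots$, each aimed at one player. The first round is aimed at an arbitrary player. Round $m$, aimed at $j$, unfolds as follows.

- **Waiting phase,** only if $j$ is sheltered. During $T_m$ steps, the intended move is $x^j$, and a tremble against $j$ occurs with probability $q(k_j)$. If $j$ plays $b$, the counter becomes $\max\{0,k_j+d\}$, where $d=v_j+\delta-r_j(b,x^j_{-j})$.
- **Plan phase.** The mediator follows $\psi^{j,m}$. If $j$ is exposed, a tremble against $j$ occurs at the first step with probability $\delta$. Such a tremble ends the round, and the next round is again aimed at $j$.
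- **Deviations.** Disobedience by $j$ during the waiting phase does not end the round. Any other disobedience ends it, and the next round is aimed at the deviator. If there are several deviators, a fixed order selects one. This rule overrides the previous one.

We now define $y(h)$. In case (A), it is the continuation payoff $y^{(k)}$ of the current plan at its current step, with $k=0$ during the waiting phase. In case (B), it is $\lambda$. In both cases, $y(h)\ge\lambda-\delta$.

**Lemma 5.** *After any history, if everyone obeys, a tremble occurs in the rest of the current round with probability at most $\delta$.*

*Proof.* This is clear if the round is aimed at an exposed player. If it is aimed at a sheltered player $j$ who obeys, then $d$ has conditional mean at least $2\delta$, because $r_j(x^j)\le\lambda_j$. By (1), each waiting step decreases $1/(M+k_j)$ by at least $\delta q(k_j)$ in expectation. The expected number of trembles is therefore at most $1/(\delta M)\le\delta$. ∎

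### 6.3 Punishments are effective

**Lemma 6.** *Let $h$ be a history at the start, or in the waiting phase, of a round $m$ aimed at $i$. There is a constant $C$, depending on $h$ only through $i$, $m$ and $k_i$, such that for all $\sigma_i$ and $N$,*
$$\mathbb E_h^{\sigma_i}\Big[\sum_{t\le N}g_{t,i}\Big]\le(\lambda_i+10\delta)N+C\qquad\text{and}\qquad\mathbb E_h^{\sigma_i}\big[\limsup_n\bar g_{n,i}\big]\le\lambda_i+10\delta .$$

*Proof.* If $v_i>1$, there is nothing to prove, so we assume that $v_i\le1$. Since the other players obey, all later rounds are aimed at $i$.

**A supermartingale.** After $t$ steps, define $U_t$ as follows:

- it is $\lambda_i$ at the start of a round and during a waiting phase;
- it is the current continuation payoff $y_i^{(k)}$ during the rest of a plan phase;
- it is the absorbing payoff of player $i$ once the game is absorbed.

Let $k_i(t)$ be the counter after $t$ steps. It is updated also at an absorbing step, and frozen afterwards. We define
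$$X_t=U_t+\frac{\Lambda_i}{M+k_i(t)}-\delta\,\mathbf 1_{\text{absorbed within }t\text{ steps}} .$$

Consider a waiting step at which $i$ plays $b$, and write $q=q(k_i)$. Against the base, we have $D_i^{\lambda_i}(b,x^i_{-i})\le0$. Against a tremble, we have
$$D_i^{\lambda_i}(b,\nu^i)=D_i^{v_i}(b,\nu^i)+\delta\,p(b,\nu^i),$$
and the last term is cancelled by the indicator in $X$. By Lemma 4 and (1), the expected increase of $X$ is at most
$$q\Lambda_i(d-\delta)-\Lambda_i d\,q+\tfrac\delta2\Lambda_iq=-\tfrac\delta2\Lambda_i\,q .$$
To this we must add at most $\delta_{m'}$ when the plan of round $m'$ is entered, since that plan gives $i$ at most $\lambda_i+\delta_{m'}$.

At a step of that plan, obeying keeps $U$ constant in expectation. By consistency, disobeying adds at most $\delta_{m'}$, and it ends the round. If $i$ is exposed, entering the plan also adds at most $\delta_{m'}$. A tremble does not increase $X$ in expectation, since $D_i^{v_i}(b,\nu^i)\le0$.

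These additions total at most $\sum_{m'}2\delta_{m'}\le2\delta$ along every play. Moreover $X_0\le\lambda_i+\delta$. Hence, for every $t$,
$$\mathbb E[X_t]+\tfrac\delta2\Lambda_i\,\mathbb E\Big[\sum_{\text{waiting steps }\le t}q(k_i)\Big]\le\lambda_i+3\delta. \tag{2}$$
In particular, $\mathbb E[U_t]\le\lambda_i+4\delta$. Since $U_t\ge\lambda_i-\delta$ before absorption, we obtain
$$\mathbb E\left[(U_t-\lambda_i)\,\mathbf 1_{\text{absorbed within }t\text{ steps}}\right]\le5\delta. \tag{3}$$
This bounds the payoffs received after absorption, both at each step and in the limit. It remains to bound those received before.

**Plan phases are short.** We say that a round $m'$ *overruns* if its plan phase lasts more than $L_{m'}$ steps. This requires $L_{m'}$ obedient steps without absorption. So the probability that some round overruns is at most $\sum_{m'}\delta_{m'}\le\delta$.

**If $i$ is exposed.** We have $p(b,\nu^i)\ge-D_i^{v_i}(b,\nu^i)\ge\kappa_i$ for all $b$. Each round therefore absorbs at its first step with probability at least $\delta\kappa_i$. Hence there is $N_0$, independent of $\sigma_i$, such that the game survives $N_0$ steps with probability at most $2\delta$. Together with (3), this gives both bounds.

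**If $i$ is sheltered.** Let $Z$ be the number of waiting steps at which $k_i+d<0$. At such a step we have $k_i<1$, and so $q(k_i)\ge(M+1)^{-2}$. By (2), the expectation of $Z$ is bounded by a constant.

Let $b_t$ be the action of player $i$ at step $t$. The counter stays nonnegative, and each truncation adds at most $1$ to it. Summing its updates gives
$$\sum_{\text{waiting steps }t\le N}\left(r_i(b_t,x^i_{-i})-\lambda_i\right)\le2\delta N+k_i(0)+Z .$$
Given the past and $b_t$, the expected reward exceeds $r_i(b_t,x^i_{-i})$ by at most $q(k_i)\le\delta$. So the waiting steps contribute to $\sum_{t\le N}(g_{t,i}-\lambda_i)$ at most $3\delta N+k_i(0)+Z$, plus a martingale with bounded increments. That martingale has mean $0$ and is almost surely $o(N)$.

In case (A), every plan phase after the first is preceded by a complete waiting phase. If no round overruns, at most $L_m+\delta N$ of the first $N$ steps belong to plan phases. In case (B), there are none.

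We add $5\delta$ for absorption, $3\delta$ for the waiting steps, $\delta$ for the plan steps and $\delta$ for overruns. This gives both bounds. ∎

### 6.4 Proof of Theorem 1

Fix a history $h$ and a player $i$.

**Obedience.** By Lemma 5, the obedient play coincides, with probability at least $1-\delta$, with the play in which trembles are suppressed. In case (A), the latter is absorbed almost surely, with expected payoff $y(h)$. In case (B), it consists of independent draws from $x$, with mean reward $y(h)$. In both cases, the averages converge almost surely to a limit of expectation $y(h)$. The first condition of Definition 3 follows.

**Deviations.** Let $\sigma_i$ be a strategy. If $h$ is in the waiting phase of a round aimed at $i$, we conclude by Lemma 6 and the inequality $\lambda_i\le y_i(h)+\delta$.

Otherwise, let $\theta$ be the first step at which $i$ disobeys, with $\theta=\infty$ if there is none. Suppress the trembles at all steps up to and including $\theta$. By Lemma 5, this changes the expectation of any variable with values in $[0,1]$ by at most $\delta$. We work in this modified process.

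Let $V$ be the absorbing payoff of player $i$ if absorption occurs at or before step $\theta$, and let $V=\lambda_i$ otherwise. As long as $i$ obeys, the quantity $y_i(\cdot)$, continued by the absorbing payoff, is a martingale. Disobeying adds at most $\delta$ to it in expectation. At a plan step, this holds by consistency. At a waiting step, it holds because $\beta(x^j)\le\lambda\le y(h)+\delta$. Hence
$$\mathbb E[V]\le y_i(h)+\delta .$$

If the game survives step $\theta$, a round aimed at $i$ begins. Its number and the counter $k_i$ are determined by $h$, so Lemma 6 applies with a single constant $C$. The event that $i$ obeys for ever without absorption is null in case (A). In case (B), the averages converge to $\lambda_i=V$ almost surely on that event. Therefore
$$\mathbb E\big[\limsup_n\bar g_{n,i}\big]\le\mathbb E[V]+10\delta\le y_i(h)+11\delta .$$

For a finite horizon $N$, let $\theta'$ be the minimum of $\theta$ and the absorption step. The steps after $\theta'$ contribute at most
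$$\mathbb E\left[(N-\theta')^+(V+10\delta)\right]+C$$
to the total payoff of player $i$.

- In case (A), the time $\theta'$ is stochastically dominated by the absorption time under obedience. The steps up to $\theta'$ thus contribute $o(N)$, uniformly in $\sigma_i$.
- In case (B), the steps up to $\theta$ contribute at most $\lambda_i\mathbb E[\min\{\theta,N\}]+1$. Moreover $\mathbb E[V\mid\theta]\le\lambda_i$, since $\beta(x)\le\lambda$.

In both cases, we get $\mathbb E[\bar g_{N,i}]\le y_i(h)+11\delta+o(1)$, uniformly in $\sigma_i$.

Restoring the trembles costs $\delta$. Both quantities in the second condition of Definition 3 are thus at most $y_i(h)+13\delta=y_i(h)+\varepsilon$, for $N$ large enough. ∎

## 7 Games with several states

In many models, irreversible events happen one after another, as when firms leave a market in turn. We call a finite stochastic game, with rewards in $[0,1]$, *acyclic* if its states can be ordered so that every transition stays in the same state or leads to a later one. Definitions 2 and 3 apply unchanged, with the states included in the histories.

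**Corollary 1.** *Every acyclic stochastic game has an $\varepsilon$-SPCE from every state, for every $\varepsilon>0$.*

*Proof.* We use backward induction on the state $s$. Fix an $\frac\varepsilon3$-SPCE from each later state $s'$, and let $y^{s'}$ be its vector at the empty history.

Define an absorbing game with the actions and rewards of $s$. Let $p(a)$ be the probability of leaving $s$, and let $e(a)$ be the expectation of $y^{s'}$ given that $s$ is left. Follow an $\frac\varepsilon3$-SPCE of that game until the play leaves $s$, and then start the mediator of the new state.

Once the play is in $s'$, the expected total payoff of player $i$ over any $n$ steps is at most $n(y^{s'}_i+\frac\varepsilon3)$ plus a constant. Under obedience, it is at least $n(y_i^{s'}-\frac\varepsilon3)$ minus a constant. The corresponding bounds hold for the limit averages. The two errors add up to $\frac{2\varepsilon}3$, and the constants are negligible for long horizons. ∎

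## Discussion

We have shown that, in absorbing games, a mediator never needs threats that the players would refuse to carry out. The negotiation function serves here as an existence tool. A requirement reached from below cannot be lowered, and this minimality forces new consistent plans to appear at each stage.

The result has two limits. First, it does not cover stochastic games with cycles between states. We could fix the floors before negotiating because the absorbing payoffs are constants. With cycles, the value of leaving a state changes during the negotiation, and a base that was defensible may cease to be so.

**Open Problem 1.** Does every finite stochastic game with long-run average payoffs have an $\varepsilon$-SPCE, for every $\varepsilon>0$?

Second, private recommendations are used throughout: in Lemma 2, in Lemma 3, and to correlate the trembles. We make no claim about weaker devices.

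**Open Problem 2.** Does Theorem 1 remain true when the mediator may only send public signals?

## References

1. D. Abreu. On the theory of infinitely repeated games with discounting. *Econometrica* 56, 1988.
2. D. Blackwell, T. S. Ferguson. The big match. *Ann. Math. Statist.* 39, 1968.
3. L. Brice. *Equilibria in Multiplayer Graph Games: An Algorithmic Study.* PhD thesis, arXiv:2605.19954.
4. L. Brice, J.-F. Raskin, M. van den Bogaard. Subgame-perfect equilibria in mean-payoff games. *Log. Methods Comput. Sci.* 19, 2023.
5. H. Everett. Recursive games. In *Contributions to the Theory of Games III*, 1957.
6. J. Flesch, J. Kuipers, A. Mashiah-Yaakovi, G. Schoenmakers, E. Shmaya, E. Solan, K. Vrieze. Non-existence of subgame-perfect ε-equilibrium in perfect information games with infinite horizon. *Int. J. Game Theory* 43, 2014.
7. J. Flesch, J. Kuipers, G. Schoenmakers, K. Vrieze. Subgame perfection in positive recursive games with perfect information. *Math. Oper. Res.* 35, 2010.
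8. J. Flesch, A. Predtetchinski. A characterization of subgame-perfect equilibrium plays in Borel games of perfect information. *Math. Oper. Res.* 42, 2017.
9. J. Flesch, E. Solan. Stochastic games with general payoff functions. arXiv:2208.12096.
10. Y. Heller. Sequential correlated equilibria in stopping games. *Oper. Res.* 60, 2012.
11. A. J. Hoffman. On approximate solutions of systems of linear inequalities. *J. Res. Nat. Bur. Standards* 49, 1952.
12. E. Kohlberg. Repeated games with absorbing states. *Ann. Statist.* 2, 1974.
13. J. Kuipers, J. Flesch, G. Schoenmakers, K. Vrieze. Subgame perfection in recursive perfect information games. *Econ. Theory* 71, 2021.
14. A. Mashiah-Yaakovi. Correlated equilibria in stochastic games with Borel measurable payoffs. *Dyn. Games Appl.* 5, 2015.
15. J.-F. Mertens, A. Neyman. Stochastic games. *Int. J. Game Theory* 10, 1981.
16. A. Neyman. Lim-average equilibrium in stochastic games. arXiv:2612.15000.
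17. E. Solan. Three-player absorbing games. *Math. Oper. Res.* 24, 1999.
18. E. Solan, O. N. Solan. Quitting games and linear complementarity problems. *Math. Oper. Res.* 45, 2020.
19. E. Solan, N. Vieille. Quitting games. *Math. Oper. Res.* 26, 2001.
20. E. Solan, N. Vieille. Correlated equilibrium in stochastic games. *Games Econ. Behav.* 38, 2002.
21. E. Solan, N. Vieille. Deterministic multi-player Dynkin games. *J. Math. Econ.* 39, 2003.
22. E. Solan, R. V. Vohra. Correlated equilibrium payoffs and public signalling in absorbing games. *Int. J. Game Theory* 31, 2002.
23. O. J. Vrieze, F. Thuijsman. On equilibria in repeated games with absorbing states. *Int. J. Game Theory* 18, 1989.
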